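\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Tay}{\mathrm{Tay}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
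\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Projectivity of the affine Grassmannian over an imperfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt and Scholze proved that the affine Grassmannian of a $p$-adic field with perfect residue field $k$ is an inductive limit of perfections of projective varieties. We prove ind-projectivity with no assumption on $k$, using Kato's relatively perfect algebras as test rings. If $[k:k^p]$ is finite, each bounded part is the relative perfection of a projective $k$-scheme. We also construct the determinant line bundle in this generality, and treat parahoric group schemes.
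\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and goals}
Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and residue field $k$ of characteristic $p$. We want to regard
\[ \GL_n(K)/\GL_n(\cO) \]
as the set of $k$-points of a projective object. If $K$ has characteristic $p$, the classical affine Grassmannian does this for every $k$. In mixed characteristic, the known constructions require $k$ to be perfect. After work of Haboush \cite{Haboush} and Kreidl \cite{Kreidl}, Zhu \cite{Zhu} represented the bounded parts by perfections of proper algebraic spaces. Bhatt and Scholze \cite[Theorem 1.1]{BS} showed that they are perfections of projective varieties, with an ample determinant line bundle. Bando \cite{Bando} and Bartling--Ito \cite{BI} have since extended this theorem to certain families of local fields, again over a perfect base.

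Perfectness excludes most of the valuation rings met in arithmetic geometry. Examples are the completed local rings at the generic points of the special fibre of a smooth $\Z_p$-scheme of positive relative dimension, such as the completion of $\Z_p[t]_{(p)}$. The goal of this paper is to remove the hypothesis.

One has to change the test rings, since $W(k)$ is no longer a valuation ring and $\cO$ has no preferred map to a ring of Witt vectors. Following Kato \cite{Kato82,Kato86}, call a $k$-algebra $R$ \emph{relatively perfect} if its relative Frobenius is an isomorphism. Examples are $k$ and its separable algebraic extensions. Such an $R$ lifts uniquely to a $\pi$-adically complete flat $\cO$-algebra $\cO_R$. If $[k:k^p]<\infty$, the restriction of any $k$-scheme to these algebras is represented by a relatively perfect scheme, its \emph{relative perfection}. Bertapelle and Suzuki \cite{BeS} used this formalism to extend the Greenberg transform to imperfect residue fields, and we take our setting from them.

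\subsection{Results}
For $a\leq b$ and $R$ relatively perfect over $k$, let $\Gr^{[a,b]}(R)$ be the set of finite projective $\cO_R$-modules $M$ with $\pi^b\cO_R^n\subset M\subset\pi^a\cO_R^n$. The union $\Gr$ of these functors satisfies $\Gr(k)=\GL_n(K)/\GL_n(\cO)$. We call a subfunctor \emph{closed} if membership in it amounts to the vanishing of finitely many elements of the test ring (Definition \ref{def:closed}).

\begin{theorem}\label{thm:main}
Let $\cO$ be any complete discrete valuation ring with residue field $k$ of characteristic $p$.
\begin{enumerate}
\item[(i)] $\Gr^{[a,b]}$ is a closed subfunctor of $\P^N_k$, where $N$ depends only on $p$, $n$ and $b-a$.
\item[(ii)] $\Gr^{[a,b]}$, and hence $\Gr$, is a filtered union of closed subfunctors of the form $R\mapsto Z(R)$, with $Z$ a projective $k$-scheme.
\item[(iii)] If $[k:k^p]<\infty$, then $\Gr^{[a,b]}$ is represented by the relative perfection of a projective $k$-scheme.
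\item[(iv)] If $[k:k^p]=\infty$, $n\geq2$ and $a<b$, then no relatively perfect $k$-scheme represents $\Gr^{[a,b]}$.
\end{enumerate}
\end{theorem}

For perfect $k$, part (iii) is the theorem of Bhatt and Scholze, which is an input to our proof. We show that the lattices over $\cO_R$ have coordinates with boundedly many $p$-th roots in their Grassmannian, and are cut out there by differential equations of bounded order. A Weil restriction makes these equations algebraic, and it can be compactified without adding relatively perfect points. The argument applies to any $\pi$-adically complete $\pi$-torsion free ring $\cO$ such that $\cO/\pi$ has a $p$-basis of units (Theorem \ref{thm:general}). This includes small affine pieces of smooth $p$-adic formal schemes and, for $\GL_n$, the families of \cite{Bando,BI}.

The embedding gives some $p$-power of the determinant line bundle. Unlike the Picard group of a perfect ring, that of a ring with a $p$-basis need not be $p$-divisible, so one cannot simply extract a root. The determinant exists nevertheless.

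\begin{theorem}\label{thm:detintro}
There is a natural line bundle $\cL$ on $\Gr^{[a,b]}$ whose fibre at $M$ is $\bigotimes_j\det_R Q_j$ whenever $\pi^a\cO_R^n/M$ has a finite filtration with finite projective $R$-modules $Q_j$ as graded pieces. The embedding of Theorem \ref{thm:main} is given by sections of $\cL^{\otimes q}$, for a power $q$ of $p$ depending only on $p$, $n$ and $b-a$.
\end{theorem}

In \cite{BS}, the determinant is obtained by descent from a $v$-cover on which such a filtration exists. Here there need not be such a cover (Example \ref{ex:nocover}). We use instead an extension theorem of Hartogs type (Proposition \ref{prop:hartogs}), whose proof uses bounded analytic functions on a nonarchimedean disc.

A related argument gives a valuative criterion for projectivity (Proposition \ref{prop:valcrit}). With it we extend \cite[Corollary 9.6]{BS}.

\begin{theorem}\label{thm:groupsintro}
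Let $\cG$ be a smooth affine $\cO$-group scheme with reductive generic fibre. If $[k:k^p]<\infty$, then $\Gr_\cG$ is an increasing union, along closed immersions, of relative perfections of quasiprojective $k$-schemes. These can be taken projective if $\cG$ is parahoric. For arbitrary $k$ and parahoric $\cG$, the bounded parts of $\Gr_\cG$ are closed subfunctors of projective spaces.
\end{theorem}

Parahoric group schemes are meant in the sense of \cite{BT}, so the generic fibre becomes quasi-split over an unramified extension. There is no condition on ramification, and the splitting field may have an inseparable residue extension.

\subsection{Outline}
In \S\ref{sec:rp} we collect facts on relatively perfect rings, their lifts, and closed subfunctors. The two results on valuation rings are proved in \S\ref{sec:val}. The determinant is constructed in \S\ref{sec:det}. Theorems \ref{thm:main} and \ref{thm:detintro} are proved in \S\ref{sec:gr}, which ends with the question that we leave open when $[k:k^p]=\infty$. Theorem \ref{thm:groupsintro} is proved in \S\ref{sec:groups}.

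\section{Relatively perfect rings}\label{sec:rp}

This section sets up the test rings. Apart from Lemmas \ref{lem:H} and \ref{lem:proj}, the material is standard.

\subsection{$p$-bases}
Fix a set $I$. Let $\RP$ be the category of $\F_p[t_i^{\pm1}:i\in I]$-algebras $R$ in which $(t_i)$ is a $p$-basis. This means that every $x\in R$ is uniquely a finite sum
\[ x=\sum_\alpha x_\alpha^p\,t^\alpha, \]
where $\alpha$ runs over finitely supported families of integers $0\leq\alpha_i<p$. For $A\in\RP$, let $\RP_A$ be the category of $A$-algebras in $\RP$; these are exactly the relatively perfect $A$-algebras. Every field of characteristic $p$ lies in $\RP$ for a suitable $I$, and $I=\emptyset$ gives the perfect rings.

Rings in $\RP$ are reduced. The category is closed under \'etale extensions, filtered colimits and finite products, and under all products if $I$ is finite. In particular, $R\in\RP$ embeds into a product of fields in $\RP_R$, namely its local rings at minimal primes.

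Call an ideal \emph{stable} if it contains all the $x_\alpha$ whenever it contains $x$. A quotient of $R$ lies in $\RP$ if and only if the ideal is stable. We write $\langle h_1,\dots,h_r\rangle$ for the smallest stable ideal containing the $h_j$. Let $\partial_i$ be the derivation of $R$ with $\partial_it_j=\delta_{ij}$.

Iterating the expansion above gives
\begin{equation}\label{eq:grading}
R_\perf=\bigoplus_{\alpha\in\Gamma}R\,t^\alpha,\qquad \Gamma=\bigoplus_{i\in I}\Z[\tfrac1p]/\Z .
\end{equation}
This is a ring grading, functorial in $R$, with a unit in each degree. Hence $-\otimes_RR_\perf$ is an equivalence from $R$-modules to graded $R_\perf$-modules.

\begin{lemma}\label{lem:basic}
Let $R\in\RP$.
\begin{enumerate}
\item[(i)] An element of $R_\perf$ lies in $R$ if its image in $F_\perf$ lies in $F$ for every field $F\in\RP_R$.
\item[(ii)] A radical ideal of $R$ preserved by all $\partial_i$ is stable.
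\item[(iii)] If $R$ is a field, a valuation ring of $R$ that contains the $t_i^{\pm1}$ and is preserved by all $\partial_i$ lies in $\RP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:grading}. The operator $t_i\partial_i$ multiplies $x_\alpha^pt^\alpha$ by $\alpha_i$. So each $x_\alpha^pt^\alpha$ is obtained from $x$ by applying a polynomial over $\F_p$ in these operators. This gives (ii) and (iii).
\end{proof}

Write $R[[s_I]]$ for the ring of all formal sums of monomials in variables $s_i$, $i\in I$. For each power $q$ of $p$ there is a unique $R^q$-algebra map $R\to R[s_I]/(s_i^q)_{i\in I}$ with $t_i\mapsto t_i+s_i$. Letting $q$ grow, we get the \emph{Taylor map} $R\to R[[s_I]]$. It is functorial, its constant term is the identity, and it takes $\partial_i$ to $\partial/\partial s_i$. For a ring map $x:R\to S$, denote the composite by
\[ \Tay_x:R\to S[[s_I]]. \]

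\subsection{Canonical lifts}
Each $R\in\RP$ has a $p$-adically complete $p$-torsion free lift $C_R$, with lifts $\tau_i$ of the $t_i$, satisfying the following universal property \cite[\S\S1.1--1.2]{BeM}, \cite[Lemma 1]{Kato82}. Given a ring $S$, a nilpotent ideal $\mathfrak a\ni p$, a map $R\to S/\mathfrak a$, and lifts $\sigma_i\in S$ of the images of the $t_i$, there is a unique lift $C_R\to S$ with $\tau_i\mapsto\sigma_i$. In particular there is a natural map $C_R\to W(R_\perf)$ with $\tau_i\mapsto[t_i]$.

\begin{lemma}\label{lem:lift}
For $c\geq1$ there is a ring grading $W_c(R_\perf)=\bigoplus_{\alpha\in\Gamma}(C_R/p^c)\cdot[t^\alpha]$. The subring $C_R/p^c$ is generated by the $[t_i]$ and the $[x]^{p^c}$ with $x\in R$. In particular it is contained in $W_c(R)$.
\end{lemma}

\begin{proof}
Both sides of the first formula are flat over $\Z/p^c$, and modulo $p$ it is \eqref{eq:grading}. If $\tilde x\in C_R$ lifts $x$, then $\tilde x^{p^c}\equiv[x]^{p^c}$ modulo $p^c$. So the listed elements lie in $C_R/p^c$. The subring that they generate surjects onto $R$, hence is all of $C_R/p^c$.
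\end{proof}

\begin{notation}\label{not:O}
Let $\cO$ be a ring that is complete with respect to a nonzerodivisor $\pi$, with $A=\cO/\pi\in\RP$. Choose lifts of the $t_i$ to $\cO$; they define a map $C_A\to\cO$. For $R\in\RP_A$, and for a perfect $A$-algebra $P$, put
\[ \cO_R=\varprojlim_c\ \cO/\pi^c\otimes_{C_A}C_R,\qquad \cO_P=\varprojlim_c\ \cO/\pi^c\otimes_{C_A}W(P). \]
The module $\cO/\pi^c$ is a successive extension of copies of $C_A/p$, so these tensor products have no higher $\Tor$. Hence $\cO_R$ and $\cO_P$ are $\pi$-torsion free, with reductions $R$ and $P$. By the universal property of $C_R$, the ring $\cO_R$ is the unique complete $\pi$-torsion free $\cO$-algebra lifting $R$. Thus it does not depend on the choices.
\end{notation}

Let $\cH(\cO_R)$ be the category of $\cO_R$-modules that are killed by a power of $\pi$ and have a two-term resolution by finite projective modules. Define $\cH(C_R)$ and $\cH(W(P))$ in the same way, with $p$ in place of $\pi$. These categories are closed under extensions and kernels of surjections. The differential of such a resolution is invertible after inverting $\pi$, so the resolution stays exact over any $\pi$-torsion free algebra. In particular, base change is exact on these categories.

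\begin{lemma}\label{lem:H}
For an $\cO_R/\pi^c$-module $Q$, the following are equivalent:
\[ \text{\rm(a) } Q\in\cH(\cO_R);\qquad \text{\rm(b) } Q\in\cH(C_R);\qquad \text{\rm(c) } Q\otimes_{C_R}W(R_\perf)\in\cH(W(R_\perf)). \]
\end{lemma}

\begin{proof}
Let $\kappa$ run over the perfections of the residue fields of $R$ at maximal ideals. Each $\cO_\kappa$ is a discrete valuation ring. We claim that (a) holds if and only if $Q$ is pseudo-coherent over $\cO_R$ and each $Q\otimes^L_{\cO_R}\cO_\kappa$ is discrete. Necessity was just noted. Conversely, discreteness gives $\Tor_2^{\cO_R}(Q,\kappa)=0$, so a finitely presented first syzygy of $Q$ is projective. The same criterion applies to (b) and (c).

The ring $\cO_R/\pi^c$ has a finite free resolution over both $\cO_R$ and $C_R$. So $Q$ is pseudo-coherent over one of these three rings if and only if it is so over the others \cite[Tag 064Z]{Stacks}. Also $\cO_R/\pi^c\otimes^L_{C_R}W(\kappa)=\cO_\kappa/\pi^c$, whence $Q\otimes^L_{C_R}W(\kappa)=Q\otimes^L_{\cO_R}\cO_\kappa$. Thus (a) and (b) are equivalent. Finally, $C_R/p^c\to W_c(R_\perf)$ is faithfully flat by Lemma \ref{lem:lift}, and pseudo-coherence descends along faithfully flat maps. Thus (b) and (c) are equivalent.
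\end{proof}

\subsection{Closed subfunctors}
We consider functors on $\RP_A$, and identify an $A$-scheme with the functor that it induces. We say that a functor \emph{has a projective model} if it is induced by a projective $A$-scheme of finite presentation. For finite $I$, it is then represented by the relative perfection of that scheme \cite[Proposition 1.4]{Kato86}.

\begin{definition}\label{def:closed}
A subfunctor $Z\subset\Phi$ is \emph{closed} if for every $R\in\RP_A$ and $x\in\Phi(R)$ there are $h_1,\dots,h_r\in R$ with the following property: for $R'\in\RP_R$, one has $x_{R'}\in Z(R')$ if and only if all $h_j$ vanish in $R'$.
\end{definition}

The condition is then represented by $R/\langle h_1,\dots,h_r\rangle$. So closedness is transitive, and a closed subfunctor of a relatively perfect scheme is a relatively perfect closed subscheme.

Let $J\subset I$ be finite and let $q$ be a power of $p$. The ring $A'=A[t_j^{1/q}:j\in J]$ is finite free over $A$, say of rank $d$. Put
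\[ Y_{J,q}=\Res_{A'/A}\P^N . \]
As $\Spec A'\to\Spec A$ is a universal homeomorphism, $Y_{J,q}$ is covered by the Weil restrictions of the $N+1$ standard affine spaces. We call these its \emph{charts}. Raising coordinates to the $q$-th power defines a morphism $Y_{J,q}\to\P^N_A$. For $R\in\RP_A$, it identifies $Y_{J,q}(R)$ with the set of points of $\P^N(R)$ whose affine coordinates lie locally in $R^q[t_j:j\in J]$. Hence, for fixed $q$, the $Y_{J,q}$ are closed subfunctors with filtered union $\P^N$. If $I$ is finite, then $Y_{I,q}=\P^N$ as functors.

\begin{lemma}\label{lem:proj}
Let $Z\subset Y_{J,q}$ be a subfunctor. Suppose given finitely many regular functions on each chart, such that $x\in Y_{J,q}(R)$ lies in $Z(R)$ if and only if their pullbacks under $x$ all vanish. Then $Z$ is closed and has a projective model. If $I$ is finite, every closed subfunctor of $\P^N$ is of this form, for $J=I$ and some $q$.
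\end{lemma}

\begin{proof}
Closedness follows by clearing denominators on a finite affine cover of $\Spec R$. Let $\overline Y$ be the scheme whose $S$-points are the $S\otimes_AA'$-module quotients of $(S\otimes_AA')^{N+1}$ that are projective of rank $d$ over $S$. It is a finitely presented closed subscheme of a Grassmannian. It contains $Y_{J,q}$ as the open locus where the quotient is cyclic.

We claim that $\overline Y(R)=Y_{J,q}(R)$ for $R\in\RP_A$. We must show that an $R\otimes_AA'$-module $E$ that is finite projective over $R$ is projective. Adjoining one $p$-th root at a time, we may replace $R\otimes_AA'$ by $R'=R[y]/(y^p-t_j)$. We use the argument of Higman's criterion. Choose a connection $\nabla:E\to E$ along $\partial_j$. The operator $\delta=[\nabla,y]$ is $R$-linear, and
\[ \sum_{l=0}^{p-1}y^l\,\delta\,y^{p-1-l}=[\nabla,t_j]=1 . \]
Hence $v\mapsto\sum_ly^l\otimes\delta(y^{p-1-l}v)$ is an $R'$-linear section of $R'\otimes_RE\to E$. This proves the claim.

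Let $\mathcal I$ be the ideal of the reduced closure in $\overline Y$ of the images of all points of $Z$. On each chart it contains the given functions. Choose a quasi-coherent subideal of finite type that still contains them, and let $\overline Z\subset\overline Y$ be its zero scheme. Then $Z(R)\subset\overline Z(R)$ because $R$ is reduced, and the reverse inclusion follows from the claim.

For the last assertion, recall Kato's construction of the relative perfection \cite[\S2]{BeS}. It represents each standard $\A^N\subset\P^N$ by the colimit over $q$ of the coordinate rings of the corresponding charts of $Y_{I,q}$. A closed subfunctor is defined there by finitely many elements, and these come from some finite level.
\end{proof}

Compactifications with no separable points on the boundary also appear in Gabber's work on algebraic groups \cite{Gabber}.

\section{Relatively perfect valuation rings}\label{sec:val}

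A specialization in $\Spec R$ need not be realized by a valuation ring in $\RP_R$. We prove two results showing that there are nevertheless enough such valuation rings. Both proofs expand $R$ into power series over an ordinary valuation ring of rank one.

We use the following notation. Let $E$ be a complete algebraically closed nonarchimedean field of characteristic $p$, with valuation ring $E^\circ$. For $r\in|E^\times|$ with $r<1$, let $\mathbf T_r$ be the Tate algebra of the closed polydisc of radius $r$ over $E$, in a given finite set of variables $s$. It is a noetherian normal domain containing $E^\circ[[s]]$. The norm $|\sum h_\nu s^\nu|_r=\max|h_\nu|r^{|\nu|}$ is multiplicative, so it extends to the fraction field.

\subsection{Extension of functions}

\begin{proposition}\label{prop:hartogs}
Assume that $I$ has one element, and let $R\in\RP$. Let $\cS$ be a class of objects of $\RP_R$ which contains every product of valuation rings in $\RP_R$, and every object receiving a map from a member of $\cS$. Suppose given elements $f_S\in S_\perf$ for $S\in\cS$, compatible with all maps in $\RP_R$. Then they all come from one element of $R_\perf$.
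\end{proposition}

\begin{proof}
Let $x:R\to\kappa$ be a map to a perfect field. Since $x(t)$ is a $p$-th power, $x(t)+s$ is a $p$-basis of $\kappa[[s]]$. So $\Tay_x$ makes $\kappa[[s]]$ a member of $\cS$. Let $f(x)\in\kappa$ be the value of $f_{\kappa[[s]]}$ at $s=0$. It is compatible with extensions of $\kappa$. If $x$ factors through $x':S\to\kappa$ with $S\in\cS$, then $f(x)=x'(f_S)$, by functoriality of the Taylor map. So it suffices to find an element of $R_\perf$ with values $f(x)$.

\emph{Step 1.} Let $x:R\to V$ be a map to a perfect valuation ring of rank one, with generic point $\eta$ and closed point $\sigma$. We show that $f(\eta)$ lies in $V$ and reduces to $f(\sigma)$.

We may assume $V=E^\circ$, with maximal ideal $\fm$ and residue field $\kappa$. Through $\Tay_x$, the rings $V[[s]]$, $\mathbf T_r$ and $F=\Frac V[[s]]$ lie in $\RP_R$. After raising all $f_S$ to a power of $p$, we may assume that $\varphi=f_F$ lies in $F$. The localizations of $\mathbf T_r$ at maximal ideals are discrete valuation rings in $\cS$. Each of them therefore contains $\varphi$, so $\varphi\in\mathbf T_r$. Thus $\varphi=\sum\varphi_\nu s^\nu$ converges on the open unit disc. Comparing inside $E((s))$ gives $\varphi=f_{E[[s]]}$, so $\varphi_0=f(\eta)$.

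Choose a sequence of radii $r_j\to1$ and a nonprincipal ultrafilter on the indices, and put
\[ V'=\{h\in F:\ \text{for some }l,\ |h|_{r_j}\leq r_j^{-l}\text{ for almost all }j\}. \]
This is a valuation ring containing $V[[s]]$. Its maximal ideal $\fn$ consists of the $h$ such that, for every $l$, $|h|_{r_j}\leq r_j^l$ for almost all $j$. Since $|dh/ds|_r\leq|h|_r/r$, both $V'$ and $\fn$ are preserved by $d/ds$. By Lemma \ref{lem:basic}, $V'$ and $V'/\fn$ lie in $\cS$. In particular $\varphi\in V'$. This gives $|\varphi_\nu|r_j^\nu\leq r_j^{-l}$ for almost all $j$, and hence $\varphi\in V[[s]]$.

Next, $\fn\cap V[[s]]=\fm[[s]]$. Indeed, if the coefficient $h_\nu$ is a unit, then $|h|_r\geq r^\nu$. If the first $l$ coefficients lie in $\fm$, then $|h|_r\leq r^l$ for $r$ close to $1$. So $\kappa[[s]]$ embeds into $V'/\fn$. Both $f_{\kappa[[s]]}$ and the reduction of $\varphi$ map to $f_{V'/\fn}$, so they are equal. Taking constant terms finishes Step 1.

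\emph{Step 2.} We show that the graph
\[ \Sigma=\{(x,f(x)):x\in\Spec R_\perf\}\subset\P^1_{R_\perf} \]
is closed. Let $S=\prod_x\kappa(x)[[s]]$, where $x$ runs over $\Spec R_\perf$. Then $S\in\cS$, and $\Spec S\to\Spec R$ is surjective. So $\Sigma$ is the image of the quasi-compact morphism $\Spec S_\perf\to\P^1_{R_\perf}$ given by $f_S$. It thus suffices to show that $\Sigma$ is stable under specialization. We reduce to rank one in the manner of \cite{BM}.

Let $V$ be a perfect valuation ring over $R$, and let $(h_0:h_1)\in\P^1(V)$ send the generic point into $\Sigma$. The preimage of $\Sigma$ is
\[ \Omega=\{y\in\Spec V:\ h_0(y)f(y)=h_1(y)\}. \]
This set and its complement are the images of the vanishing and nonvanishing loci of $h_0f_S-h_1$ on $\Spec(V\otimes_RS_\perf)$. Both are pro-constructible, so $\Omega$ is constructible. Hence membership in $\Omega$ is determined by the vanishing of finitely many nonzero nonunits $g\in V$. These divide the chain $\Spec V$ into finitely many intervals. Two consecutive intervals end and begin at primes $\fp=\bigcap_lg^lV$ and $\fq=\sqrt{gV}$, and $(V/\fp)_\fq$ has rank one. By Step 1, $\fp\in\Omega$ implies $\fq\in\Omega$. So $\Omega=\Spec V$.

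Give $\Sigma$ its reduced structure. The map $\Sigma\to\Spec R_\perf$ is universally closed and bijective, with trivial residue extensions. So it is a universal homeomorphism, and becomes an isomorphism after perfection \cite[Lemma 3.8]{BS}. Since $\Sigma\subset\A^1$, the coordinate function gives the desired element.
\end{proof}

\subsection{A valuative criterion}
Now $I$ is arbitrary again. The results of this subsection are used only in \S\ref{sec:groups}.

\begin{lemma}\label{lem:nonunit}
Let $R\in\RP$ and $f\in R$. If $f$ is zero or a unit in every valuation ring in $\RP_R$, then the open set $\{f\neq0\}\subset\Spec R$ is closed.
\end{lemma}

\begin{proof}
Suppose not. Then $f$ is a nonzero nonunit in some valuation ring over $R$. Passing to a subquotient of rank one as above and enlarging it, we get $x:R\to E^\circ$ with $0<|x(f)|<1$. For finite $J\subset I$, consider the map $R\to E^\circ[[s_J]]$ obtained from $\Tay_x$ by setting the other variables to zero. Let $h$ be the image of $f$.

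There is a valuation ring $V_J\supset E^\circ[[s_J]]$, preserved by the $\partial/\partial s_j$ for $j\in J$, in which $h$ is a nonzero nonunit. If no coefficient of $h$ is larger than the constant term, take the valuation ring of the multiplicative norm $\lim_{r\to1}|\cdot|_r$. Otherwise $|h|_r>|h(0)|$ for some $r$, so $h$ is not a unit of $\mathbf T_r$. Then take the localization of $\mathbf T_r$ at a height one prime containing $h$.

Let $V'$ be the ultraproduct of the $V_J$, for an ultrafilter containing all the sets $\{J:J\ni i\}$. It is a valuation ring with derivations $\partial_i$ for all $i\in I$, and $R\to V'$ commutes with them. By Lemma \ref{lem:basic}, the fraction field $F$ of the image of $R$ lies in $\RP_R$, and so does $V'\cap F$. But $f$ is a nonzero nonunit in $V'\cap F$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:valcrit}
Let $k\in\RP$ be a field, $Z\subset\P^N_k$ a closed subfunctor, and $U\subset\P^N_k$ a locally closed subscheme. Put $\Phi=Z\cap U$. Assume that $\Phi(V)\to\Phi(\Frac V)$ is surjective for every valuation ring $V\in\RP_k$. Then $\Phi$ is isomorphic to a closed subfunctor of some projective space. If $I$ is finite, it has a projective model.
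\end{proposition}

\begin{proof}
Blow up the boundary of $U$ in its closure. This gives a projective scheme $X\to\P^N$ in which $U$ is the complement of a Cartier divisor. The preimage $Z'$ of $Z$ is a closed subfunctor of $X$, and $\Phi=Z'\cap U$.

Let $x\in Z'(R)$. Locally on $\Spec R$, the set $x^{-1}(U)$ has the form $\{f\neq0\}$. Suppose that $f$ is nonzero in a valuation ring $V\in\RP_R$. Then $x_{\Frac V}$ lies in $\Phi$, so it extends to a point of $\Phi(V)$. This point is $x_V$, as $X$ is separated, so $f$ is a unit in $V$. By Lemma \ref{lem:nonunit}, $x^{-1}(U)$ is open and closed, hence is the zero locus of an idempotent. Thus $\Phi$ is closed in $Z'$. The last assertion follows from Lemma \ref{lem:proj}.
\end{proof}

\section{Construction of the determinant}\label{sec:det}

In this section we descend the determinant of Bhatt and Scholze from $R_\perf$ to $R$. For a perfect ring $P$, \cite[Theorem 5.7]{BS} attaches an invertible $P$-module $\widetilde{\det}(Q)$ to each $Q\in\cH(W(P))$. It is functorial in isomorphisms and base change, and is multiplicative in short exact sequences, compatibly with refinement of filtrations. On finite projective $P$-modules it is the usual determinant. For $R\in\RP$ and $Q\in\cH(C_R)$, put
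\[ D(Q)=\widetilde{\det}\bigl(Q\otimes_{C_R}W(R_\perf)\bigr). \]

A \emph{form} of $D(Q)$ is an $R$-submodule $L$ with $L\otimes_RR_\perf=D(Q)$. Equivalently, it is the degree zero part of a $\Gamma$-grading of the module $D(Q)$. A form is invertible, by faithfully flat descent. By Lemma \ref{lem:basic}(i), it is determined by its base changes to the fields in $\RP_R$.

Call $Q$ \emph{filtered} if it has a finite filtration whose graded pieces $Q_j$ are finite projective $R$-modules. Over a field, every $Q$ is filtered. A filtration gives the form $\bigotimes_j\det_RQ_j$.

\begin{lemma}\label{lem:indep}
This form does not depend on the filtration.
\end{lemma}

\begin{proof}
We may assume that $R$ is a field. Refinement does not change the form, so it suffices to compare two composition series. We use induction on the length. If they start with the same simple submodule, pass to the quotient. Otherwise they start with $Q_1\neq Q_1'$. Apply the induction hypothesis to $Q/Q_1$ and $Q/Q_1'$. We may then assume that both series pass through the vector space $Q_1\oplus Q_1'$ and agree from there on. Now they refine a common filtration.
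\end{proof}

\begin{theorem}\label{thm:det}
There is a unique way to attach a form $\det(Q)\subset D(Q)$ to all $R\in\RP$ and $Q\in\cH(C_R)$ that commutes with base change and gives the form above when $Q$ is filtered. It is multiplicative in short exact sequences.
\end{theorem}

The next example shows that this cannot be proved by descent from the filtered case.

\begin{example}\label{ex:nocover}
Let $R=\F_p[[u,v]]$ with $p$-basis $1+u,1+v$, so that $C_R=\Z_p[[u,v]]$. Let $Q$ be the cokernel of
\[ \begin{pmatrix}p+uv&-u^2\\ v^2&p-uv\end{pmatrix}, \]
a matrix of determinant $p^2$. Suppose that $Q$ becomes filtered over some $S\in\RP_R$ having a point above the closed point of $\Spec R$. Taylor expansion at that point shows that $Q$ becomes filtered over $\kappa[[u,v]]$ for a perfect field $\kappa$. The last graded piece then gives a unimodular pair $(g,h)$ in $\kappa[[u,v]]$ with $gu+hv=0$. There is no such pair.
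\end{example}

Two weaker statements do hold.

\begin{lemma}\label{lem:filtered}
Let $Q=\coker(g)$, where $g$ is an $m\times m$ matrix over $C_R$, and assume that $p^c$ kills $Q$.
\begin{enumerate}
\item[(i)] If $I$ is finite, $Q$ becomes filtered over every product of valuation rings in $\RP_R$.
\item[(ii)] For any $I$, there is $R'\in\RP_R$ over which $Q$ becomes filtered and which maps to every field in $\RP_R$. In particular $R\to R'$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $R=V$ be a valuation ring. The ring $C_V$ is local and $p$ is a prime element of it. So $\det g$ is $p^d$ times a unit, with $d\leq mc$. If $d>0$, then $Q/p$ has positive rank over $V$. Its torsion free quotient is finitely generated, hence free, so $Q$ surjects onto $V$. By induction on $d$,
\[ g=u_0\,\delta\,u_1\cdots\delta\,u_d,\qquad u_j\in\GL_m(C_V),\quad\delta=\mathrm{diag}(p,1,\dots,1). \]
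For a product of valuation rings, group the factors according to the finitely many values of $d$. Since $C_{\prod V}=\prod C_V$, the factorization exists over each group. It gives the required filtration.

(ii) The set of stable primes is closed in the constructible topology of $\Spec R$, hence compact. If $\fp$ is a stable prime, $\kappa(\fp)$ is the filtered colimit of the rings
\[ S=(R/\langle h_1,\dots,h_r\rangle)[1/f],\qquad h_j\in\fp,\ f\notin\fp . \]
Over the discrete valuation ring $C_{\kappa(\fp)}$, the matrix $g$ has a Smith normal form. The functor $S\mapsto C_S/p^c$ commutes with filtered colimits, so modulo $p^c$ this normal form exists over one of the rings $S$. Then $Q_S$ is a direct sum of modules $C_S/p^l$, and is filtered. This $S$ maps to the residue field of every stable prime in the constructible set $\{h_1=\dots=h_r=0,\ f\neq0\}$. Finitely many such sets cover the stable primes. Let $R'$ be the product of the corresponding rings $S$.
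\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
It suffices to find a form that induces the form of Lemma \ref{lem:indep} over each field in $\RP_R$, since all other assertions can be checked over fields. Such a form is unique, so the problem is Zariski local on $R$. We may therefore assume that $Q=\coker(g)$ as in Lemma \ref{lem:filtered}, and that $D(Q)$ is free on a generator $e$.

Choose $R'$ as in Lemma \ref{lem:filtered}(ii). The filtration over $R'$ gives a $\Gamma$-grading of $D(Q_{R'})$, and $D(Q)\subset D(Q_{R'})$. It is enough to show that $D(Q)$ is a graded submodule. Its degree zero part is then a form inducing the given one over $R'$, hence over every field in $\RP_R$.

Fix $i\in I$, and coarsen the grading along the $i$-th projection $\Gamma\to\Z[\frac1p]/\Z$. The ring
\[ R_i=R[t_j^{1/p^\infty}:j\neq i]\subset R_\perf \]
has the single element $t_i$ as a $p$-basis. By Lemma \ref{lem:lift}, $C_R/p^c\subset C_{R_i}/p^c\subset W_c(R_\perf)$, so $Q$ has a base change to $R_i$, with the same module $D(Q)$. Let $\cS$ be the class of $R_i$-algebras with $p$-basis $t_i$ over which $Q$ becomes filtered. By Lemma \ref{lem:filtered}(i), it satisfies the hypothesis of Proposition \ref{prop:hartogs}.

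For $S\in\cS$, Lemma \ref{lem:indep} gives a $\Z[\frac1p]/\Z$-grading of $D(Q_S)$, functorial in $S$. Fix a degree, and write the component of $e$ in that degree as $f_Se$. By Proposition \ref{prop:hartogs}, the $f_S$ come from an element of $R_\perf$. Taking $S=R'_i$, we see that the components of $e\in D(Q_{R'})$ for the coarsened grading lie in $D(Q)$. Since $R_\perf$ is a graded subring of $R'_\perf$, the projectors of the coarsened grading preserve $D(Q)$.

This holds for every $i$. An element has only finitely many nonzero $\Gamma$-components, so each component is obtained from it by finitely many such projectors. Hence $D(Q)$ is graded.
\end{proof}

\begin{remark}\label{rem:canonical}
By Lemma \ref{lem:H}, $\det(Q)$ is defined for $Q\in\cH(\cO_R)$. Up to canonical isomorphism, it depends neither on the $p$-basis of $A$ nor on its lift to $\cO$. To see this, identify the rings $C_A$ attached to two choices. The choices then give maps $j_0,j_1:C_A\to\cO$ and $\rho_0,\rho_1:C_A\to W(A_\perf)$, all reducing to the natural maps. Over $A[u^{1/p^\infty}]$, interpolate by $j(\tau_i)=(1-[u])j_0(\tau_i)+[u]j_1(\tau_i)$, and likewise for $\rho$. Restrict scalars along $j$, extend them along $\rho$, and apply $\widetilde{\det}$. We get a line bundle on $R_\perf[u^{1/p^\infty}]$ whose fibres at $u=0,1$ are the two versions of $D(Q)$.

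Perfect rings are reduced and seminormal. So this bundle has a unique isomorphism with the pullback of its fibre at $0$ that is the identity at $0$ \cite{Swan}. This identifies the two fibres. When $Q$ is filtered by $\cO_R$-submodules, uniqueness shows that the identification is the identity of $\bigotimes_j\det_RQ_j$. This applies over all fields, so the identification respects the two forms and is independent of the auxiliary choices.
\end{remark}

\section{The affine Grassmannian}\label{sec:gr}

We now prove the main theorem, for any pair $(\cO,\pi)$ as in Notation \ref{not:O} with $A\neq0$.

\subsection{Statements}

\begin{definition}
For $R\in\RP_A$, let $\Gr^{[a,b]}(R)$ be the set of finite projective $\cO_R$-modules $M$ with $\pi^b\cO_R^n\subset M\subset\pi^a\cO_R^n$. Let $\cL$ be the line bundle on $\Gr^{[a,b]}$ with fibres $\det(\pi^a\cO_R^n/M)$.
\end{definition}

Lowering $a$ tensors $\cL$ with the determinant of $R^n$, so these bundles glue to one on $\Gr$. Theorems \ref{thm:main} and \ref{thm:detintro} follow from Theorem \ref{thm:det}, Remark \ref{rem:canonical} and the next result.

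\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(i)] There are an integer $N$ and a power $q$ of $p$, depending only on $p$, $n$ and $b-a$, and $N+1$ sections of $\cL^{\otimes q}$ that identify $\Gr^{[a,b]}$ with a closed subfunctor of $\P^N_A$.
\item[(ii)] $\Gr^{[a,b]}$ is a filtered union of closed subfunctors with projective models.
\item[(iii)] If $I$ is finite, $\Gr^{[a,b]}$ has a projective model.
\item[(iv)] If $I$ is infinite, $n\geq2$ and $a<b$, no relatively perfect $A$-scheme represents $\Gr^{[a,b]}$.
\end{enumerate}
\end{theorem}

We may assume that $[a,b]=[0,c]$ with $c\geq1$. Put $m=nc$. Let $X$ be the functor sending a perfect ring $P$ to the set of finite projective modules $M'$ with $p^cW(P)^m\subset M'\subset W(P)^m$. We write $\overline{M'}$ for the image of $M'$ in $W_c(P)^m$. The input from \cite[Theorems 1.1 and 8.3]{BS} is as follows.

\begin{theorem}[Bhatt--Scholze]\label{thm:BS}
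The functor $X$ is the perfection of a projective $\F_p$-scheme, and the line bundle $\cL_X=\widetilde{\det}(W^m/M')$ is ample on $X$.
\end{theorem}

Some $p$-power of $\cL_X$ comes from a very ample bundle on a model. Extracting $p$-power roots of its sections, we obtain $\theta_0,\dots,\theta_N\in H^0(X,\cL_X)$ that define a closed immersion $X\to(\P^N_{\F_p})_\perf$.

\subsection{Comparison with the Witt vector affine Grassmannian}

\begin{lemma}\label{lem:member}
Let $P$ be perfect, $M'\in X(P)$, and $v\in W_c(P)^m$. There are finitely many elements of $P$ whose vanishing in a perfect $P$-algebra $P'$ is equivalent to $v\in\overline{M'_{P'}}$.
\end{lemma}

\begin{proof}
Lift $v$ to $W(P)^m$, and choose finitely many generators $\ell_j$ of the dual of $M'$. The condition is that the elements $\ell_j(v)\in p^{-c}W(P)$ become integral. This says that their Teichm\"uller coefficients of negative index vanish.
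\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\cO^n$. The elements $\pi^je_l$ with $0\leq j<c$ define a surjection $C_A^m\to(\cO/\pi^c)^n$. Its kernel $M_0$ is finitely generated and contains $p^cC_A^m$. Lift multiplication by $\pi$ to an endomorphism $\Pi$ of $C_A^m$. For $M\in\Gr^{[0,c]}(R)$ with quotient $Q=\cO_R^n/M$, put
\[ M'=\ker\bigl(W(R_\perf)^m\to Q\otimes_{C_R}W(R_\perf)\bigr). \]

\begin{lemma}\label{lem:compare}
The map $M\mapsto M'$ is a bijection from $\Gr^{[0,c]}(R)$ onto the set of $M'\in X(R_\perf)$ such that
\begin{enumerate}
\item[(a)] $\overline{M'}$ is a graded submodule of $W_c(R_\perf)^m$;
\item[(b)] $M'$ contains the image of $M_0$, and $\Pi M'\subset M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift}, the graded quotients of $W_c(R_\perf)^m$ correspond to the quotients $Q$ of $(C_R/p^c)^m$. By faithful flatness, (b) says that $Q$ is an $\cO_R$-module quotient of $(\cO_R/\pi^c)^n$. For such $Q$, Lemma \ref{lem:H} says that $M$ is finite projective if and only if $M'$ is.
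\end{proof}

These two lemmas also show that the inclusions among the $\Gr^{[a,b]}$ are closed, as they are given by containments of lattices. The next lemma bounds the $p$-th roots in the coordinates of $M'$.

\begin{lemma}\label{lem:bound}
There is a power $q$ of $p$, depending only on $X$ and the $\theta_j$, such that
\[ \theta_j(M')^q\in\det(Q)^{\otimes q}\subset D(Q)^{\otimes q} \]
for all $j$, all $R\in\RP_A$ and all $M\in\Gr^{[0,c]}(R)$.
\end{lemma}

\begin{proof}
Let $H$ be the smooth affine $\F_p$-scheme $S\mapsto\GL_m(W_c(S))$. For $\lambda\in\{0,\dots,c\}^m$, consider the orbit map $H_\perf\to X$ through the lattice $\bigoplus_lp^{\lambda_l}\Z_p$. The universal matrix identifies the pullback of $W^m/M'$ with the base change of $Q_\lambda=\bigoplus_l\Z/p^{\lambda_l}$. A generator of the $\F_p$-line $\widetilde{\det}(Q_\lambda)$ therefore trivializes the pullback of $\cL_X$. Each $\theta_j$ becomes a function on $H_\perf$. Choose $q$ such that the $q$-th powers of these finitely many functions are functions on $H$.

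By Lemma \ref{lem:basic}(i), it suffices to prove the assertion when $R$ is a field. Then the kernel of $C_R^m\to Q$ is $u\cdot\bigoplus_lp^{\lambda_l}C_R$ for some $\lambda$ and some $u\in\GL_m(C_R)$. Since $u$ identifies $Q_\lambda\otimes C_R$ with $Q$, our trivialization at $u$ is a generator of the $R$-line $\det(Q)$. By Lemma \ref{lem:lift}, $u$ defines a point of $H(R)$. So the coefficient of $\theta_j(M')^q$ lies in $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
The sections $\theta_j^q$ identify $X$ with the perfection of a reduced closed subscheme $X_0\subset\P^N_{\F_p}$. They generate $\det(Q)^{\otimes q}$, as they do so over $R_\perf$. By Lemmas \ref{lem:compare} and \ref{lem:bound}, they identify $\Gr^{[0,c]}(R)$ with the set of points of $X_0(R)\subset X(R_\perf)$ satisfying (a) and (b).

\begin{proof}[Proof of \textup{(i)--(iii)}]
We find a power $q_2$ of $p$ such that $\Gr^{[0,c]}\cap Y_{J,q_2}$ satisfies the hypothesis of Lemma \ref{lem:proj} for every finite $J\subset I$. This proves (ii). It proves (i) because each point of $\P^N(R)$ lies in some $Y_{J,q_2}(R)$. Taking $J=I$ proves (iii).

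Let $\Spec B$ be the intersection of $X_0$ with a standard affine space. Over $B_\perf$, the universal module $\overline{M'}$ has finitely many generators $v$. Their entries have the form $\sum_{l<c}p^l[y_l]$. Choose a power $q_1$ of $p$ such that all $y_l^{q_1}$ lie in $B$, for each of the $N+1$ choices of $B$. Put $q_2=q_1p^{2c}$.

In the corresponding chart of $Y_{J,q_2}$, the preimage of $X_0$ is a closed subscheme $\Spec E$ defined by finitely many equations. By the definition of $Y_{J,q_2}\to\P^N$, the image in $E_\perf$ of any element of $B$ is the $q_2$-th power of a finite sum $\sum_\beta e_\beta t^\beta$. Here the $e_\beta$ come from $E$, and $\beta\in\Z[\frac1p]^J$. Thus each $y_l$ maps to the $p^{2c}$-th power of such a sum, and in $W_c(E_\perf)$ we have
\[ [y_l]=\Bigl(\sum_\beta[e_\beta]^{p^c}[t^{p^c\beta}]\Bigr)^{p^c}. \]
Expand the right side, and collect terms according to the class in $\Gamma$ of the exponent of $t$. This writes each generator as a finite sum $v=\sum_{\gamma\in\Gamma}v_\gamma$ in $W_c(E_\perf)^m$. The entries of $v_\gamma$ are integral combinations of elements $[e]^{p^c}[t^\beta]$, with $e\in E$ and $\beta$ of class $\gamma$.

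Now let $E\to R$ be an $A$-algebra map with $R\in\RP_A$. By Lemma \ref{lem:lift}, each $[e]^{p^c}$ maps into $C_R/p^c$. So the images of the $v_\gamma$ are the homogeneous components of the image of $v$. Condition (a) therefore says that the finitely many vectors $v_\gamma$ map into $\overline{M'}$. Condition (b) says the same of the vectors $\Pi v$ and of generators of $M_0$. By Lemma \ref{lem:member}, these conditions amount to the vanishing in $R_\perf$ of finitely many elements of $E_\perf$, independent of $R$. After raising them to a power of $p$, we may take them in $E$. Since (a) and (b) are Zariski local on $R$, this is the hypothesis of Lemma \ref{lem:proj}.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
An object of $\cH(\cO_R)$ killed by $\pi$ is a projective $R$-module. Indeed, by Lemma \ref{lem:H} and faithfully flat descent this reduces to the case of $W(R_\perf)$, which is \cite[Lemma 7.8]{BS}. Hence the closed subfunctor $\Gr^{[0,1]}$ is a disjoint union of classical Grassmannians. It contains $\A^1$ as a locally closed subfunctor.

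If $\Gr^{[0,c]}$ were represented by a relatively perfect scheme, then $\A^1$ would be too, say by $\mathcal X$ with universal function $x$. Let $\mathcal U\subset\mathcal X$ be an affine open meeting the section $0\in\A^1(A)$. The expansion of $x|_{\mathcal U}$ involves finitely many $t_i$, so $\partial_ix=0$ on $\mathcal U$ for some $i$. Consider the point $ut_i\in\A^1(A[u^{1/p^\infty}])$. It restricts to $0$ at $u=0$, so the preimage of $\mathcal U$ is nonempty. On this preimage $u=\partial_i(ut_i)=0$. This is absurd, as $u$ is a nonzerodivisor.
\end{proof}

Part (iv) leaves room for the following weaker statement, which we have not been able to decide.

\begin{question}
Let $\cO$ be a Cohen ring of a field $k$ with $[k:k^p]=\infty$. Is there a single projective $k$-scheme that induces $\Gr^{[a,b]}$ on relatively perfect $k$-algebras?
\end{question}

\section{General groups}\label{sec:groups}

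In this section $\cO$ is a complete discrete valuation ring with residue field $k\in\RP$ and fraction field $K$. Let $\cG$ be a smooth affine $\cO$-group scheme with reductive generic fibre $G$. Let $\Gr_\cG(R)$ be the set of isomorphism classes of $\cG$-torsors over $\cO_R$ trivialized over $\cO_R[\frac1\pi]$.

\subsection{Quasiprojectivity}
Choose an embedding $\cG\subset\GL_n$ with quasi-affine quotient \cite[\S1.b]{PR}. Let $\Gr_\cG^{[a,b]}$ be the preimage of $\Gr^{[a,b]}$.

\begin{proposition}\label{prop:qproj}
There is a locally closed subscheme $U\subset\P^N_k$ with $\Gr_\cG^{[a,b]}=\Gr^{[a,b]}\cap U$. If $[k:k^p]<\infty$, this functor is the relative perfection of a quasiprojective $k$-scheme.
\end{proposition}

\begin{proof}
For $M\in\Gr(R)$, the scheme $\mathrm{Isom}(\cO_R^n,M)/\cG$ is open in an affine $\cO_R$-scheme of finite type, and has a given section over $\cO_R[\frac1\pi]$. A lift of $M$ to $\Gr_\cG(R)$ is an extension of this section to $\cO_R$, so it is unique. It exists if and only if finitely many elements of $\cO_R[\frac1\pi]$ are integral and the resulting $R$-point lies in the open subscheme. Both conditions can be tested over $\cO_{R_\perf}$, which is faithfully flat over $\cO_R$ modulo each power of $\pi$.

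The bounded Grassmannian of the discrete valuation ring $\cO_{k_\perf}$ is the closed subscheme of $X_{k_\perf}$ given by condition (b) of Lemma \ref{lem:compare}. On it, the two conditions above define a locally closed subset, by Teichm\"uller expansion as in Lemma \ref{lem:member}; compare \cite[Proposition 1.20]{Zhu}. Let $U$ be its image under the homeomorphism $(\P^N_k)_\perf\to\P^N_k$, with the reduced structure. This has the required property, because the test rings are reduced. If $I$ is finite, $\Gr^{[a,b]}$ is induced by a closed subscheme of $Y_{I,q_2}$, and we take the preimage of $U$ in it.
\end{proof}

\subsection{Pseudo-parabolic quotients}
When $k$ is imperfect, the flag varieties of the special fibre of a parahoric group scheme need not be proper. They satisfy the valuative criterion for discrete valuation rings with separable residue field \cite[Proposition C.1.6]{CGP}. The residue field of a relatively perfect valuation ring may be inseparable over $k$, so we need a separate argument. In this subsection, $k$ is separably closed, $\bar k=k_\perf$, and $V\in\RP_k$ is a valuation ring with fraction field $F$.

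\begin{lemma}\label{lem:mono}
Let $\phi:H_1\to H_2$ be a homomorphism of affine $k$-group schemes of finite type that is injective on $k$-points. If $y\in H_1(F)$ and $\phi(y)\in H_2(V)$, then $y\in H_1(V)$.
\end{lemma}

\begin{proof}
The kernel of $\phi$ has no nontrivial point over a separable field extension of $k$. Indeed, the closure of such a point is geometrically reduced, so its $k$-points are dense.

For a perfect $\bar k$-algebra $P$, regard $P[[s_I]]$ as a $k$-algebra through the Taylor map. The functors $P\mapsto H_j(P[[s_I]])$ are perfect affine group schemes $\mathbf H_j$ over $\bar k$. If $P$ is a field, the derivations $\partial/\partial s_i$ show that the $t_i$ stay $p$-independent in $\Frac P[[s_I]]$. So this field is separable over $k$. Hence the kernel of $\mathbf H_1\to\mathbf H_2$ has only trivial field-valued points. Being perfect, it is trivial. So $\mathbf H_1\to\mathbf H_2$ is a closed immersion \cite[\S15.3]{Waterhouse}.

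The Taylor expansion of $y$ is a point of $\mathbf H_1(F_\perf)$ with image in $\mathbf H_2(V_\perf)$. It therefore lies in $\mathbf H_1(V_\perf)$. Taking constant terms, the coordinates of $y$ lie in $V_\perf\cap F=V$.
\end{proof}

\begin{lemma}\label{lem:pseudo}
Let $H$ be a smooth connected affine $k$-group and $P\subset H$ a pseudo-parabolic subgroup. Then $(H/P)(V)=(H/P)(F)$.
\end{lemma}

\begin{proof}
Dividing by the $k$-unipotent radical, we may assume that $H$ is pseudo-reductive and that $P=P_H(\lambda)$ for a cocharacter $\lambda$. The group $U=U_H(-\lambda)$ is open in $H/P$. Let $H'$ be the quotient of $H_{\bar k}$ by its unipotent radical $\mathcal R$, with corresponding subgroups $P'$ and $U'$. These are the images of $P_{\bar k}$ and $U_{\bar k}$, and $\mathcal R=U_{\mathcal R}(-\lambda)P_{\mathcal R}(\lambda)$; see \cite[2.1.8, 2.1.9, 2.1.12]{CGP}. So the preimage of $U'\subset H'/P'$ in $(H/P)_{\bar k}$ is $U_{\bar k}$.

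Let $y\in(H/P)(F)$. As $H'/P'$ is proper, the image of $y$ extends to a $V_\perf$-point. Since $H(k)$ is dense in $H$, we may translate $y$ so that this point lies in $U'$. Then $y\in U(F)$. The map $U_{\bar k}\to U'$ is defined over a finite extension $k'/k$, and gives $\phi:U\to\Res_{k'/k}U'$. The point $\phi(y)$ is defined over $V$, because $(F\otimes_kk')\cap(V\otimes_k\bar k)=V\otimes_kk'$.

By Lemma \ref{lem:mono}, it remains to see that $U(k)\cap\mathcal R=1$. The closure of $H(k)\cap\mathcal R$ in $H$ is a smooth normal unipotent $k$-subgroup. By pseudo-reductivity it is finite, hence central. But no nontrivial element of $U$ commutes with $\lambda$.
\end{proof}

\subsection{Parahoric group schemes}
We call $\cG$ \emph{parahoric} if $G$ is quasi-split over $\cO_{k^\sep}[\frac1\pi]$, and $\cG\otimes\cO_{k^\sep}$ is the group scheme with connected fibres that Bruhat and Tits attach to a facet of the building.

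We recall what we need from their work, assuming that $k$ is separably closed. Choose a chamber whose closure contains the facet of $\cG$, and a maximal split torus whose apartment contains that chamber. Let $T$ be the centralizer of this torus, and $\cT^0$ the connected N\'eron model of $T$. Let $\cB$ be the group scheme of the chamber, and let $\cP_s$ be those of its faces of codimension one, indexed by the simple affine reflections $s$.
\begin{enumerate}
\item[(BT1)] Let $G^+\subset G(K)$ be generated by the parahoric subgroups. Then $G(K)=T(K)G^+$. The group $G^+$ has a Tits system with Borel subgroup $\cB(\cO)$, whose Weyl group is the affine Weyl group. The groups $\cG(\cO)$ and $\cP_s(\cO)=\cB(\cO)\cup\cB(\cO)s\cB(\cO)$ are standard parabolic subgroups \cite[5.2.11--5.2.12]{BT}.
\item[(BT2)] Let $H_s$ be the special fibre of $\cP_s$. Then $\cB(\cO)$ is the preimage in $\cP_s(\cO)$ of $P_s(k)$, for a pseudo-parabolic subgroup $P_s\subset H_s$ \cite[4.6.33]{BT}.
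\end{enumerate}
A smooth affine model is determined by its $\cO$-points \cite[1.7.6]{BT}. So (BT2) says that $\cB$ is the dilatation of $\cP_s$ along $P_s$. The description in (BT2) therefore holds for points in any flat $\cO$-algebra.

\begin{lemma}\label{lem:BTbase}
Let $k$ be separably closed, let $k'\in\RP_k$ be a separably closed field, and put $\cO'=\cO_{k'}$ and $K'=\cO'[\frac1\pi]$. Then $G$ and $G_{K'}$ have the same apartment and affine root system, and the group schemes of the facets commute with base change to $\cO'$. Moreover $T(K')=T(K)\cT^0(\cO')$.
\end{lemma}

\begin{proof}
Let $L/K$ be finite separable. Its residue field is purely inseparable over $k$, while $k'/k$ is separable. So $\cO_L\otimes_\cO\cO'$ is a discrete valuation ring with the same uniformizer as $\cO_L$. In particular, the Galois groups of $K$ and $K'$ act on the characters of $T$ through the same group, and the relative root systems agree.

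Use the same Chevalley--Steinberg system over both fields. The valuations of the root groups, their sets of values, and the models of the root groups are defined in \cite[\S\S4.2--4.3]{BT} in terms of fractional ideals of such fields $L$. For multipliable roots one also uses the trace of a quadratic extension: its kernel, and the largest valuation of an element of trace one. The latter is determined by the traces of the fractional ideals. All these data commute with the base change $\cO\to\cO'$.

The N\'eron model of $T$ also commutes with this base change, which has ramification index one and separable residue extension \cite[\S10.1, Proposition 3]{BLR}. This gives the last assertion, as each component of its special fibre has a $k$-point. Finally, the group scheme of a facet is determined by $\cT^0$ and the models of the root groups \cite[\S3.8, 4.6.2]{BT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groupsintro}]
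By Propositions \ref{prop:qproj} and \ref{prop:valcrit}, it remains to prove the following for parahoric $\cG$: if $V\in\RP_k$ is a valuation ring with fraction field $F$, then every $y\in\Gr_\cG^{[a,b]}(F)$ extends to $V$. The argument is a pointwise form of the Demazure resolution, as used in \cite{PR,Zhu}.

By Theorem \ref{thm:general}(i), $y$ extends uniquely to $\Gr^{[a,b]}(V)$. Whether this extension lies in $U$ can be checked over the strict henselization of $V$, which is again a valuation ring in $\RP_k$. So we may assume that $V$ is strictly henselian. It then contains $k^\sep$, so we may also assume that $k$ is separably closed. It suffices to move $y$ to the base point by an element of $G(\cO_V[\frac1\pi])$.

Apply Lemma \ref{lem:BTbase} with $k'=F^\sep$. Since $\cO'$ is strictly henselian, $\Gr_\cG(F)$ injects into the Galois invariants of $\Gr_\cG(k')=G(K')/\cG(\cO')$. Use (BT1) over $K'$ and the last assertion of the lemma. After translating by $T(K)$, we may assume that $y$ lies in a cell
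\[ C(w)=\cB(\cO')\,w\,\cG(\cO')/\cG(\cO'), \]
where $w$ lies in the affine Weyl group and has minimal length in its coset. The cells are Galois stable, since $w$ has a representative in $G(K)$.

We use induction on $\ell(w)$. If $w=1$, then $y$ is the base point. Otherwise write $w=sw'$ with $\ell(w')=\ell(w)-1$. Then $w'$ is also minimal in its coset, and
\[ \cB(\cO')\,s\,C(w')=C(w),\qquad C(w)\cap C(w')=\emptyset . \]
Hence there is a unique coset $h\cB(\cO')\subset\cP_s(\cO')$ with $h^{-1}y\in C(w')$. By (BT2), this coset is a point of $(H_s/P_s)(k')$. By uniqueness it is Galois invariant, so it is an $F$-point. By Lemma \ref{lem:pseudo} it is a $V$-point. It lifts to $H_s(V)$, since $V$ is strictly henselian and $P_s$ is smooth. It then lifts to $\cP_s(\cO_V)$, since $\cP_s$ is smooth. So we may take $h\in\cP_s(\cO_V)$. Now $h^{-1}y\in\Gr_\cG(F)$ lies in $C(w')$, and the induction hypothesis applies.
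\end{proof}

\begin{thebibliography}{CGP15}

\bibitem[Ban23]{Bando} K. Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.

\bibitem[BI26]{BI} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.

\bibitem[BeS20]{BeS} A. Bertapelle and T. Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem[BeM90]{BeM} P. Berthelot and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem[BM21]{BM} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).

\bibitem[BS17]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

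\bibitem[BT84]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[CGP15]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Gab12]{Gabber} O. Gabber, \emph{On pseudo-reductive groups and compactification theorems}, Oberwolfach Rep. 9 (2012).

\bibitem[Hab05]{Haboush} W. Haboush, \emph{Infinite dimensional algebraic geometry: algebraic structures on $p$-adic groups and their homogeneous spaces}, Tohoku Math. J. 57 (2005).

\bibitem[Kat82]{Kato82} K. Kato, \emph{A generalization of local class field theory by using $K$-groups III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

\bibitem[Kat86]{Kato86} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

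\bibitem[Kre14]{Kreidl} M. Kreidl, \emph{On $p$-adic lattices and Grassmannians}, Math. Z. 276 (2014).

\bibitem[PR08]{PR} G. Pappas and M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Swa80]{Swan} R. Swan, \emph{On seminormality}, J. Algebra 67 (1980).

\bibitem[Wat79]{Waterhouse} W. Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

\bibitem[Zhu17]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
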